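# Absence of sharp phonons in Bose films at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a repulsive Bose gas in a periodic box that is extended in one or two directions, for instance a three-dimensional gas in a film of any fixed thickness. The interaction is positive, analytic and of positive type, and it need not be weak. We prove that, at every positive temperature and every chemical potential, the dynamic structure factor has no singular shell in the thermodynamic limit. In this sense phonons are always damped. The argument uses neither perturbation theory nor a $c$-number substitution, and it assumes nothing about the phase of the gas. It combines a Doppler identity for local Galilean boosts with a logarithmic light cone for continuum bosons in equilibrium.

## 1. Introduction

Let a Bose gas with the Hamiltonian
$$H=\frac12\sum_i p_i^2+\sum_{i<j}v(x_i-x_j) \tag{1.1}$$
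be in its grand-canonical Gibbs state at inverse temperature $\beta<\infty$ and chemical potential $\mu$. Scattering experiments see its excitations through the *dynamic structure factor* $S(dk\,d\omega)$, the Fourier transform of the density–density correlation function.

In the Bogoliubov approximation $S$ is carried by two surfaces $\omega=\pm\omega_{\rm bg}(k)$. A surface of this kind with positive weight is called a *singular shell*. It describes quasiparticles with infinite lifetime.

Perturbation theory predicts that the shells are broadened by Beliaev and Landau damping [2, 11]. The corresponding rates were derived from the Fermi Golden Rule in [5, 6], and the real shift in [7]. Behind these computations stands a conjecture, formulated by Dereziński and Pettinari in [6, Sect. 2.7]: in the thermodynamic limit the interacting gas has no singular shells. This is a statement about a fixed coupling. An asymptotic expansion cannot decide it, because it cannot detect a shell of very small weight.

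We prove this conjecture for the structure factor at positive temperature, when the gas is extended in at most two directions. The box is
$$\Lambda=(\mathbb R/L\mathbb Z)^d\times(\mathbb R/\ell\mathbb Z)^{D-d},\qquad d\in\{1,2\},\quad D\ge d,$$
where $\ell>0$ is fixed and $L\to\infty$. The case $d=2$, $D=3$ is a film of thickness $\ell$.

The potential has the form $v=w*w$, with $w$ positive, analytic and exponentially decaying. An example is $w(x)=g\exp(-\sqrt{1+x^2/a^2})$ with arbitrary $g,a>0$. The precise assumptions are in Subsect. 2.1.

Let $n_k=\sum_i e^{ik\cdot x_i}$, and let $\psi_a$ be the eigenstates of $H$, with energies $E_a$ and Gibbs probabilities $\varrho_a$. In finite volume the structure factor is the measure
$$S_L=L^{-2d}\sum_{0\neq k\in\frac{2\pi}{L}\mathbb Z^d}\ \sum_{a,b}\varrho_a\,|(\psi_b|n_k\psi_a)|^2\ \delta_{(k,\,E_b-E_a)} \tag{1.2}$$
on $\mathbb R^d\times\mathbb R$. These measures are locally bounded, uniformly in $L$, so they have vague limit points.

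**Theorem 1.1.** *Let $d\le2$, $0<\beta<\infty$ and $\mu\in\mathbb R$, and let $v$ satisfy (2.1). Let $S$ be any limit point of $S_L$ as $L\to\infty$. Then for every open set $O\subset\mathbb R^d$ and every real function $\varepsilon\in C^2(O)$,*
$$S\big(\{(k,\varepsilon(k)):\ k\in O,\ k\ne0,\ \varepsilon(k)\neq0\}\big)=0 .$$

In the time domain this says that a density wave packet loses all coherence with respect to any dispersion relation.

**Corollary 1.2.** *Let $F$ be continuous, with compact support in $\{k\in O,\ k\neq0,\ \omega\ne0\}$. Then*
$$\lim_{T\to\infty}\frac1T\int_0^T\Big|\int e^{it(\omega-\varepsilon(k))}F(k,\omega)\,dS\Big|^2dt=0 .$$

Indeed, Theorem 1.1 applied to $\varepsilon+\text{const}$ shows that the image of $F\,dS$ under $\omega-\varepsilon(k)$ has no atoms. The corollary then follows from Wiener's theorem.

The theorem holds at all couplings and densities, and at arbitrarily low temperatures, where a film is expected to be superfluid. It does not give a damping rate, nor absolute continuity of $S$, which is also conjectured in [6].

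The case $d=3$ remains open. Our mechanism does not depend on the strength of the interaction, while the ideal three-dimensional condensate does have a shell at $\omega=k^2/2$. So a different idea is needed there.

Let us describe the mechanism. The thermal flow velocity in a region of size $R$ is of order $R^{-d/2}$. By Galilean invariance it shifts the frequency of a wave with momentum $k$ by about $|k|R^{-d/2}$. While the wave crosses the region, it acquires a random phase of order $|k|R^{1-d/2}$. For $d=2$ each scale $R=2^j$ thus contributes a phase of order one.

To make this rigorous we need to know that a boost applied in a ball acts on a wave packet like a global boost. We prove this for times up to $cR/\log R$. Because of the logarithm, the spectral weight that scale $2^j$ must place near a hypothetical shell is only of order $1/(j\log j)$. This series still diverges, whereas the total weight is finite.

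The closest earlier result that we know is due to Narnhofer, Requardt and Thirring [19]. They showed that quasiparticles with a sharp dispersion relation at positive temperature cannot scatter. This does not exclude them in a given model. To our knowledge, Theorem 1.1 is the first proof of their absence in an interacting two-dimensional Bose gas.

The role of $d\le2$ is the same as in the theorems of Mermin, Wagner and Hohenberg [10, 16, 17]. Lemma 2.3 uses the complex rotation of McBryan and Spencer [15], and Lemma 2.4 is an estimate of the type used in [16]. Static three-point couplings were combined with clustering in space and time to bound transport coefficients by Prosen [21] and Doyon [8], the latter under clustering hypotheses. For non-rigorous predictions of the line shape in $d=1$ see [1, 23].

Light cones go back to Lieb and Robinson [14]. Versions for oscillator lattices and for continuum fermions with an ultraviolet cutoff are in [18] and [9]. Truncation at the cost of a logarithm was used for lattice bosons by Kuwahara and Saito [13], and we borrow this idea. Exponential bounds on local particle numbers, similar to Lemma 2.1, are due to Park [20]. The dynamics of continuum bosons on the resolvent algebra was studied in [4]; we work throughout in finite volume.

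The rest of the paper has two sections. Section 2 contains the equilibrium estimates and the light cone. In Section 3 we derive the Doppler identity and prove Theorem 1.1.

## 2. Bose gas in thermal equilibrium

### 2.1. Assumptions and notation

We assume that $v=w*w$, where $w:\mathbb R^D\to(0,\infty)$ is even and extends holomorphically to a strip around $\mathbb R^D$, and that
$$w(x)\le Ce^{-c|x|},\qquad |w(x+\zeta)|\le Cw(x)\quad\text{for }x\in\mathbb R^D,\ \zeta\in\mathbb C^D,\ |\zeta|\le c. \tag{2.1}$$
Functions on $\mathbb R^D$ are periodized without change of notation. On $\Lambda$ we write $|x|$ for the distance from the origin in the $d$ long directions, and $B_R=\{|x|\le R\}$. We set $w_y=w(\cdot-y)$.

The bounds (2.1) also hold for $v$. By Cauchy's estimates, $|\partial^\alpha w|\le C_\alpha w$, $|\partial^\alpha v|\le C_\alpha v$, $w\ge ce^{-C|x|}$, and
$$\operatorname{Re}v(x+iy)\ge0\qquad\text{for small }y\in\mathbb R^D. \tag{2.2}$$

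Constants $C,c>0$ may depend on $w,\beta,\mu,\ell$ and on fixed auxiliary functions, but not on $L$ or on the large length $R$. We always take $L\ge100R$. We fix a smooth even cutoff $0\le\vartheta\le1$ on $\mathbb R$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We write $\langle q\rangle=1+|q|$.

For a function $\phi$ and a vector field $G$ let
$$n(\phi)=\sum_i\phi(x_i),\qquad j(G)=\tfrac12\sum_i\big(G(x_i)\cdot p_i+p_i\cdot G(x_i)\big).$$
The total momentum in the long directions is $P$, and $a(\phi)$, $a^*(\phi)$ are the field operators. We also regard $a$ as a map from the $N$-particle space to $L^2(\Lambda)$ tensored with the $(N-1)$-particle space. Then $[a,A]$ means $aA-(1\otimes A)a$.

Operator identities are checked in each $N$-particle sector, where $e^{-\beta H}$ is smoothing. Sums over $N$ converge because the potential energy is at least $cN^2/|\Lambda|-CN$.

### 2.2. Positive temperatures

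Let $\varrho$ be the Gibbs density matrix, and set $\langle X\rangle=\operatorname{Tr}\varrho X$, $\Omega=\varrho^{1/2}$ and $\eta=\varrho^{1/4}$. We write $X_t=e^{itH}Xe^{-itH}$. The Liouvillean and the standard momentum are $\mathcal L=[H,\cdot]$ and $\mathcal P=[P,\cdot]$.

We denote the operator norm by $\|\cdot\|$ and the Schatten norms by $\|\cdot\|_p$. For number-conserving operators we use
$$\|X\|_{(p)}=\|\varrho^{1/2p}X\varrho^{1/2p}\|_p,\qquad (X|Y)=\operatorname{Tr}\Omega X^*\Omega Y .$$
These norms are invariant under translations in space and time, are bounded by $\|X\|$, and are log-convex in $1/p$ [12].

Suppose that $F(k,\omega)=\int e^{i(t\omega-x\cdot k)}m(dt\,dx)$ for a finite measure $m$. Then $FX:=F(\mathcal P,\mathcal L)X$ is an average of translates of $X$. Hence $F$ is bounded in each of these norms by the total variation $|m|$.

Let $f$ depend only on the long coordinates, and let $F$ vanish at $k=0$. Taking matrix elements in the eigenbasis of $H$ gives
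$$\big(n(f)\,\big|\,F\,n(f)\big)=\int|\hat f(k)|^2\,F\,e^{-\beta\omega/2}\,dS_L . \tag{2.3}$$
In the same way, for any number-conserving $Y$,
$$\big(Y\,\big|\,2\mathcal L\sinh(\beta\mathcal L/2)\,Y\big)=\big\langle[Y^*,[H,Y]]\big\rangle . \tag{2.4}$$
If $Y$ is a function of the positions, the right side of (2.4) equals $\langle\sum_i|\nabla_iY|^2\rangle$.

We call $X$ *band-limited* if its spectrum with respect to $\mathcal L$ lies in a fixed compact interval. For $|s|\le1$, the operator $\varrho^sX\varrho^{-s}=e^{-s\beta\mathcal L}X$ is then an average of time translates of $X$ against a measure of bounded total variation. So powers of $\varrho$ can be moved through a band-limited operator at the cost of a constant.

Define
$$\mathcal T_z(X,Y)=\operatorname{Tr}\big(\Omega X^*\eta z\eta Y\big)+\operatorname{Tr}\big(\eta z\eta X^*\Omega Y\big).$$
For band-limited $z,X,Y$, Hölder's inequality therefore gives
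$$|\mathcal T_z(X,Y)|\le C\|z\|_{(p_1)}\|X\|_{(p_2)}\|Y\|_{(p_3)},\qquad \tfrac1{p_1}+\tfrac1{p_2}+\tfrac1{p_3}=1. \tag{2.5}$$

Finally, we need a linearized form of the Roepstorff–Araki–Sewell inequality [3]. With $\mathsf H=H-\mu N$ and $E\in\mathbb R$,
$$\big\langle A^*([\mathsf H,A]+EA)\big\rangle\ge-\beta^{-1}e^{-\beta E}\langle AA^*\rangle . \tag{2.6}$$
To see this, let $\nu$ be the spectral measure of $[\mathsf H,\cdot]$ in the Hilbert–Schmidt vector $A\Omega$. Then $\int e^{-\beta\omega}d\nu=\langle AA^*\rangle$. Integrate the inequality $s\ge-e^{-s}$ with $s=\beta(\omega+E)$.

### 2.3. Large densities and large momenta

**Lemma 2.1.** *Let $0<\rho\le1$ be a Lipschitz function on $\Lambda$ with $|\nabla\rho|\le C_0\rho$ and $m=\int\rho\ge1/C_0$. Then*
$$\langle e^{\delta n(\rho)}\rangle\le e^{C\delta m}\qquad\text{for }0\le\delta\le c\,m^{-1/2}.$$

*Proof.* Put $\mathsf n=n(\rho)$ and $G=e^{\delta\mathsf n/2}$, and let $e_p$ be the normalized plane waves. Apply (2.6) to $A_p=a(\rho^{1/2}e_p)G$ with $E=p^2/4$, and sum over $p$. The sum of the left sides is the real part of
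$$\Big\langle G\Big(\sum_i\big(\tfrac14\rho^{1/2}p^2\rho^{1/2}-\tfrac12\rho p^2\big)_i+\mu\mathsf n-\sum_{i\ne j}\rho(x_i)v(x_i-x_j)\Big)G\Big\rangle+\big\langle G\mathsf n[\mathsf H,G]\big\rangle .$$
We have $\operatorname{Re}\rho p^2=\rho^{1/2}p^2\rho^{1/2}-|\nabla\rho^{1/2}|^2$, so the real part of the first sum over $i$ is at most $C\mathsf n$. Next,
$$2\operatorname{Re}\langle G\mathsf n[\mathsf H,G]\rangle=\Big\langle\sum_i\nabla_i(G\mathsf n)\cdot\nabla_iG\Big\rangle\le C\big\langle G^2(\mathsf n+\delta^2\mathsf n^2)\big\rangle .$$
Since $Ga^*(\phi)=a^*(e^{\delta\rho/2}\phi)G$, the right sides of (2.6) are controlled by
$$\sum_pe^{-\beta p^2/4}A_pA_p^*\le CG^2(m+\mathsf n).$$
Finally, divide $\Lambda$ into cubes of unit size. The positivity of $v$ and the Cauchy–Schwarz inequality give
$$\sum_{i\ne j}\rho(x_i)v(x_i-x_j)\ge c\,\mathsf n^2/m-C\mathsf n .$$

For $\delta^2\le c/m$ these bounds combine to $\langle G^2\mathsf n^2\rangle\le Cm\langle G^2(m+\mathsf n)\rangle$. Hence $\langle G^2\mathsf n\rangle\le Cm\langle G^2\rangle$, that is, $\partial_\delta\log\langle e^{\delta\mathsf n}\rangle\le Cm$. $\square$

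In particular $n(w_y)$ has a bounded exponential moment, and the particle numbers of unit cubes have bounded moments of all orders. It follows that $\int e^{-k^2}dS_L\le C$, which is the local bound on $S_L$ stated in the introduction.

**Lemma 2.2.** *Let $\nu_p=\langle a^*(e_p)a(e_p)\rangle$. Then $\sum_pe^{c|p|}\nu_p\le C|\Lambda|$. Consequently, with $\hat\phi(p)=\int_\Lambda e^{-ip\cdot x}\phi\,dx$,*
$$\|a(\phi)\Omega\|_2\le C\sup_p\,e^{-c|p|/2}|\hat\phi(p)| . \tag{2.7}$$

*Proof.* We first check that the sum is finite for fixed $L$. Let $H\psi=E\psi$ in the $N$-particle sector, with $\|\psi\|=1$, and put $\phi=\min(c_0|p_1|,M)$ with $c_0$ small. By analyticity, $e^{\phi}v(x_1-x_j)e^{-\phi}$ is bounded uniformly in $M$. Pairing the eigenvalue equation with $e^{2\phi}\psi$ gives
$$\||p_1|e^\phi\psi\|^2\le C(E+N)\|e^\phi\psi\|^2 .$$
Therefore $\|e^{c_0|p_1|}\psi\|\le Ce^{C\sqrt{E+N}}$, which is summable against the Gibbs weights.

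Now apply (2.6) to $a(e_p)$ with $E=p^2/4$, multiply by $e^{2y\cdot p}$ with $y$ small, and sum over $p$. We obtain
$$\sum_pe^{2y\cdot p}\Big(\frac{p^2}4-C\Big)\nu_p+\operatorname{Re}\Big\langle\sum_{i\neq j}e^{y\cdot p_i}\,v(x_i-x_j-iy)\,e^{y\cdot p_i}\Big\rangle\le C|\Lambda| .$$
The second term is nonnegative by (2.2), and $\sum_p\nu_p\le C|\Lambda|$ by Lemma 2.1. This proves the first claim. The second follows from $\|a(\phi)\Omega\|_2^2=|\Lambda|^{-1}\sum_p\nu_p|\hat\phi(p)|^2$. $\square$

### 2.4. Fluctuations in large regions

The next lemma needs no decay of equilibrium correlations.

**Lemma 2.3.** *Let $\phi$ be smooth and supported in $B_{8R}$, with $|\nabla\phi|\le C_0R^{-d/2}$. Let $h\in C_c^\infty(\mathbb R)$. Then*
$$\|h(\mathcal L)\mathcal L\,n(\phi)\|_{(p)}\le C\sqrt p\qquad\text{for }2\le p\le cR^{1/2}.$$

*Proof.* We may take $\phi$ real. For real $s$,
$$e^{sn(\phi)}\mathsf He^{-sn(\phi)}=\mathsf H-\tfrac{s^2}2n(|\nabla\phi|^2)+is\,j(\nabla\phi).$$
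By the Trotter formula and Hölder's inequality, dropping the antisymmetric term can only increase the Schatten norms of the semigroup. The Golden–Thompson inequality $\operatorname{Tr}e^{X+Y}\le\operatorname{Tr}e^Xe^Y$ [22] then gives
$$\|e^{sn(\phi)}\varrho^{1/p}e^{-sn(\phi)}\|_p^p\le\big\langle e^{\beta s^2n(|\nabla\phi|^2)/2}\big\rangle\le e^{Cs^2},\qquad s^2\le cR^{1/2}.$$
The last step is Lemma 2.1 with $\rho=\min(1,e^{8R-|x|})$.

An imaginary part of $s$ gives a unitary conjugation, so the bound holds for complex $s$, with $|s|$ in place of $s$. Cauchy's estimate on the circle $|s|=\sqrt p$ yields
$$\big\|2\sinh(\beta\mathcal L/2p)\,n(\phi)\big\|_{(p)}=\big\|[n(\phi),\varrho^{1/p}]\big\|_p\le Cp^{-1/2}.$$
The function $h(\omega)\,\omega/\sinh(\beta\omega/2p)$ has a Fourier transform of $L^1$ norm at most $Cp$. This completes the proof. $\square$

Fix a unit vector $e$ along one of the long directions, and write $P_e=e\cdot P$, $k_e=e\cdot k$. The generator of a *local boost* and its time derivative are
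$$K=n(\theta),\qquad Z=i[H,K]=j(\nabla\theta),\qquad \theta(x)=(e\cdot x)\,\vartheta(|x|/4R).$$

**Lemma 2.4.** *For $d\le2$ we have $\langle[Z,[H,Z]]\rangle\le C$.*

*Proof.* The field $G=\nabla\theta$ is supported in $B_{8R}$, and $|\partial^\alpha G|\le C_\alpha R^{-|\alpha|}$. The kinetic energy contributes a one-body operator of second order. Each of its coefficients contains at least two derivatives of $G$, so it is $O(R^{-2})$ and supported in $B_{8R}$.

A pair potential contributes, up to a sign,
$$\big(G(x_i)\cdot\nabla_i+G(x_j)\cdot\nabla_j\big)^2v(x_i-x_j).$$
This is bounded by $CR^{-2}\langle x_i-x_j\rangle^2v(x_i-x_j)$, and it vanishes unless $x_i$ or $x_j$ is in $B_{8R}$. By translation invariance and Lemmas 2.1 and 2.2, both contributions have expectation $O(R^{d-2})$. $\square$

### 2.5. Truncated dynamics

Let $g_{y,q}(x)=\pi^{-D/4}e^{iq\cdot x-(x-y)^2/2}$ be the coherent states, periodized in $x$, and put $N_{y,q}=a^*(g_{y,q})a(g_{y,q})$. For a function $U$ on $\mathbb R$ set
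$$H[U]=\int_\Lambda H_y[U]\,dy,\qquad H_y[U]=\int_{\mathbb R^D}U(|q|)\,N_{y,q}\,\frac{dq}{(2\pi)^D}+U\big(n(w_y)\big).$$
Since $v=w*w$, the choice $U(s)=s^2/2$ gives $H$ up to a multiple of $N$. This multiple does not affect number-conserving observables.

For large $\lambda$ we define the truncated Hamiltonian and its evolution by
$$\bar H=H[U],\qquad U(s)=\tfrac12s^2\vartheta(s/\lambda),\qquad \bar A_t=e^{it\bar H}Ae^{-it\bar H}.$$

We call a symmetric Lipschitz function $A$ of the positions *admissible* if $\|A\|\le R$, $\|[P_e,A]\|\le CR^3$, and there is a function $0<\rho\le\min(1,e^{R-|x|})$ with two properties:

1. $A$ vanishes where $n(\rho)>2R^3$;
2. adding a particle at $x$ changes $A$ by at most $C\rho(x)$.

**Lemma 2.5.** *Let $A$ be admissible, and let $b_y(t)$ be the larger of $\|w_y^{1/2}[a,\bar A_t]\|$ and $\|w_y^{1/2}[a,\bar A_t^*]\|$. Then*
$$b_y(t)\le CR^2\,e^{C\lambda|t|-c(|y|-R)} .$$

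*Proof.* We work in a fixed $N$-particle sector, where all operators below are bounded. The constants will not depend on $N$. Admissibility gives $\|\rho^{-1/2}[a,A]\|\le CR^{3/2}$, and likewise for $A^*$. This proves the claim at $t=0$.

The kinetic part of $\bar H$ is the second quantization of a Fourier multiplier $\bar e(p)$. By the Jacobi identity, $X=[a,\bar A_t]$ satisfies
$$\dot X=i\,\bar e(p)X+i[\bar H,X]+i\int\big[[a,U(n(w_y))],\bar A_t\big]\,dy . \tag{2.8}$$

The kernel of $\bar e(p)$ is $\lambda^{D+2}\Psi(\lambda x)e^{-x^2/4}$, with a fixed Schwartz function $\Psi$. Moreover,
$$|w^{1/2}(x)/w^{1/2}(x')-1|\le C|x-x'|e^{C|x-x'|}.$$
The Schur test therefore gives
$$\big\|[w_y^{1/2},\bar e(p)]\,w_y^{-1/2}\big\|\le C\lambda . \tag{2.9}$$

To treat the last term of (2.8), put $\alpha=w_y^{1/2}a$, so that $n(w_y)=\alpha^*\alpha$. Let $\mathsf D=\begin{pmatrix}0&\alpha^*\\ \alpha&0\end{pmatrix}$. With $\bar A_t$ acting diagonally, we have $\|[\mathsf D,\bar A_t]\|\le b_y$. Writing a function $\psi$ as a Fourier integral gives
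$$\|[\psi(\mathsf D),\bar A_t]\|\le C\,b_y\int|s\,\hat\psi(s)|\,ds . \tag{2.10}$$

Now
$$[a(x),U(n(w_y))]=a(x)\big(U(n(w_y))-U(n(w_y)-w_y(x))\big).$$
We can write $U'(s)=\lambda\int u(\tau)e^{i\tau s/\lambda}d\tau$ with a fixed Schwartz function $u$. Since $U'$ is supported in $[-2\lambda,2\lambda]$ and $w_y\le\lambda$, it follows that
$$[a,U(n(w_y))]=\lambda^{3/2}w_y^{1/2}\int_0^1ds\int d\tau\;u(\tau)\,e^{-i\tau sw_y/\lambda}\,\big(\psi_\tau(\lambda^{-1/2}\mathsf D)\big)_{21},$$
where $\psi_\tau(r)=r\,\vartheta(r^2/3)e^{i\tau r^2}$. Multiplication operators on $L^2(\Lambda)$ commute with $1\otimes\bar A_t$. So (2.10) shows that the integrand in (2.8) has the form $w_y^{1/2}Y_y$ with $\|Y_y\|\le C\lambda b_y$.

The first two terms of (2.8) generate isometries. Multiply (2.8) by $w_y^{1/2}$, use (2.9), and repeat the argument for $A^*$. For $t\ge0$ we find
$$b_y(t)\le b_y(0)+C\lambda\int_0^t\Big(b_y(s)+\int e^{-c_1|y-y'|}\,b_{y'}(s)\,dy'\Big)ds .$$
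Gronwall's inequality for $\sup_ye^{c|y|}b_y(t)$, with $c<c_1$ small, proves the lemma. Negative times are treated in the same way. $\square$

### 2.6. The light cone

We now compare the truncated dynamics with the true one. The second estimate below says that, inside the cone, $K+tP_e$ plays the role of the boost generator at time $t$.

**Proposition 2.6.** *For every $m$ there are $C_m,c_m>0$ with the following property. Let $R$ be large, $\lambda=C_m\log R$ and $|t|\le c_mR/\log R$. Then for every admissible $A$ and every bounded number-conserving $B$,*
$$\|A_t-\bar A_t\|_{(1)}\le R^{-m}, \tag{2.11}$$
$$\big|\operatorname{Tr}\Omega B\Omega\,[K+tP_e,\bar A_t]\big|\le R^{-m}\big(\|B\|+\|[P_e,B]\|\big). \tag{2.12}$$

*Proof.* In this proof the exponent in $R^C$ does not depend on $m$. Let $V_y=H_y[U^\sharp]$ and $V=\int V_y\,dy$, where $U^\sharp(s)=s^2/2-U(s)$ vanishes for $|s|\le\lambda$. The symbols $\zeta,\zeta'$ stand for $\Omega$ or $K\Omega$.

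Given $C_m$, we choose $c_m$ so small that Lemma 2.5 gives
$$b_y(s)\le CR^2e^{-c|y|/4}\qquad\text{for }|y|\ge2R,\ |s|\le|t|. \tag{2.13}$$

*Static bounds.* Write $g=g_{y,q}$. As one-body operators, $|g\rangle\langle g|\le Cw_y$. Also $|K|\le CR\,n(1_{B_{8R}})$. By Lemma 2.1, for each fixed $l$, the norms
$$\|n(w_y)^l\zeta\|_2,\qquad\|a(g)^l\zeta\|_2,\qquad\|K^2a(g)\Omega\|_2$$
are at most $R^C$, and $\|U^\sharp(n(w_y))\zeta\|_2\le R^Ce^{-c\lambda}$.

By (2.7), $\|a(g)\Omega\|_2\le Ce^{-c|q|}$. Furthermore,
$$a(g)K=Ka(g)+a(\theta g),\qquad\|Ka(g)\Omega\|_2^2\le\|a(g)\Omega\|_2\,\|K^2a(g)\Omega\|_2 .$$
The Fourier transform of $\theta g$ is $O(R\langle p-q\rangle^{-l})$ for every $l$. If $|y|\le2R$, it differs from the Fourier transform of $(e\cdot x)g$, which has Gaussian decay in $p-q$, by $O(e^{-R}\langle p-q\rangle^{-l})$. Using (2.7) again, we obtain for every $l$
$$\|a(g)\zeta\|_2\le C_lR^C\times\begin{cases}\langle q\rangle^{-l}&\text{for all }y,\\ e^{-c|q|}+e^{-R}\langle q\rangle^{-l}&\text{for }|y|\le2R.\end{cases} \tag{2.14}$$

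*The region $|y|\le2R$.* The commutation relations and the Cauchy–Schwarz inequality give $\|N_{y,q}\zeta\|_2\le R^C\|a(g)\zeta\|_2^{1/2}$. Integrating (2.14) over $|q|\ge\lambda$, we get $\|V_y\zeta\|_2\le R^Ce^{-c\lambda}$. Since $\|\bar A_s\|\le R$,
$$\|\zeta^*[V_y,\bar A_s]\zeta'\|_1\le R^Ce^{-c\lambda}.$$

*The region $|y|>2R$.* Here we write
$$[N_{y,q},\bar A_s]=a^*(g)[a(g),\bar A_s]+[a^*(g),\bar A_s]a(g).$$
Both commutators on the right have norm at most $Cb_y$. The remaining field operators act on $\zeta$ or $\zeta'$, so by (2.14) the integral over $q$ converges.

We expand $[n(w_y)^2,\bar A_s]$ in the same way, using $n(w_y)=\alpha^*\alpha$. Finally, (2.10) gives $\|[U(n(w_y)),\bar A_s]\|\le C\lambda^{3/2}b_y$. Together,
$$\|\zeta^*[V_y,\bar A_s]\zeta'\|_1\le R^Cb_y(s).$$

Integrating over both regions and using (2.13), we arrive at
$$\|\zeta^*[V,\bar A_s]\zeta'\|_1\le R^Ce^{-c\lambda}. \tag{2.15}$$
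Duhamel's formula gives $\|A_t-\bar A_t\|_{(1)}\le|t|\sup_s\|[V,\bar A_s]\|_{(1)}$. So (2.11) holds if $C_m$ is large.

*The boost.* We have $P_e-Z=j(e-\nabla\theta)$. This is the second quantization of a symmetric first-order operator $\mathsf b$ whose coefficients are bounded and vanish on $B_{4R}$. Its commutator with $\bar A_s$ is
$$a^*\mathsf b\,[a,\bar A_s]+[a^*,\bar A_s]\,\mathsf b\,a .$$
Insert a partition into unit cubes $Q$. By Lemma 2.2, $\|1_Q\mathsf b\,a\,\Omega\|_2\le C$. Hence (2.13) gives
$$\|[P_e-Z,\bar A_s]\|_{(1)}\le e^{-cR}. \tag{2.16}$$

Now put $D_s=[K+sP_e,\bar A_s]$. Then $D_0=0$, and
$$\dot D_s-i[H,D_s]=[P_e-Z,\bar A_s]-i\big[K+sP_e,[V,\bar A_s]\big].$$
Apply Duhamel's formula and take the trace against $\Omega B\Omega$. This replaces $B$ by a time translate, which has the same norms as $B$.

The first term is bounded by (2.16). The term with $K$ is bounded by (2.15). In the term with $P_e$ we move the commutator onto $B$ and use (2.15) again. This proves (2.12). $\square$

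## 3. Absence of singular shells

Suppose that Theorem 1.1 fails, and let $\Gamma$ be the graph of $\varepsilon$. Then we can find a long direction $e$ and a real function $\chi\in C_c^\infty(\mathbb R^{d+1})$, supported near a point of $\Gamma$ and away from $\{\omega=0\}\cup\{k_e=0\}$, such that
$$\gamma:=\int_\Gamma k_e\,d\sigma\neq0,\qquad\text{where}\quad d\sigma=\chi^2e^{-\beta\omega/2}dS . \tag{3.1}$$
The measure $\sigma$ is finite.

Changing $\varepsilon$ away from the support of $\chi$, we may assume that $\varepsilon\in C_c^2(\mathbb R^d)$. We fix a ball $Q\subset\mathbb R^d$ that contains the $k$-projection of $\operatorname{supp}\chi$ in its interior. We set
$$T=c_mR/\log R,\qquad M=R^{1/4},$$
with $c_m$ from Proposition 2.6 and $m$ a sufficiently large fixed number.

### 3.1. Wave packets

Let $\varphi\in C_c^\infty(\mathbb R^d)$ be supported in $\{|x|\le1/2\}$, with $\int|\hat\varphi|^2=1$. For $k_0\in Q$ put
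$$f(x)=R^{-d/2}\varphi(x/R)\,e^{ik_0\cdot x},\qquad\Phi=\chi\,n(f).$$
Here $\chi$ acts as $\chi(\mathcal P,\mathcal L)$. Since $\chi$ vanishes near $\omega=0$, Lemma 2.3 gives $\|\Phi\|_{(p)}\le C_p$ for each fixed $p\ge2$.

To use the light cone we need a bounded substitute for $n(f)$. With $\rho=\min(1,e^{R/2-|x|})$ let
$$A=n(f)\;\vartheta\big(|n(f)|/M\big)\;\vartheta\big(n(\rho)/R^3\big).$$
Then $\|A\|\le2M$. The operator $A$, its adjoint, and their translates by at most $R/2$ are admissible.

**Lemma 3.1.** *Let $\tilde\chi\in C_c^\infty(\mathbb R^{d+1})$ vanish near $\omega=0$, and put $\delta(k_0)=\|\tilde\chi(A-n(f))\|_{(2)}$. Then $\delta\le C$ and $\int_Q\delta\,dk_0\le CR^{-1/8}$.*

*Proof.* The function $Y=A-n(f)$ vanishes outside the event
$$E=\{|n(f)|\ge M\}\cup\{n(\rho)\ge R^3\}.$$
On $E$ we have $\sum_i|\nabla_iY|^2\le CR^{-d}n(\rho)$. By (2.4) and Lemma 2.1, $\delta^2\le C\langle1_E\rangle^{1/2}$.

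Next,
$$\int_Q\langle|n(f)|^2\rangle dk_0\le C\int e^{-k_0^2}\langle|n(f)|^2\rangle dk_0\le CR^{-d}\Big\langle\sum_{i,j}1_{B_R}(x_i)\,e^{-|x_i-x_j|^2/4}\Big\rangle\le C .$$
Chebyshev's inequality and Lemma 2.1 give $\int_Q\langle1_E\rangle dk_0\le CM^{-2}$, and the claim follows. $\square$

### 3.2. The Doppler identity

The thermal flow on scale $R$ is represented by the self-adjoint, band-limited operator
$$z=\frac1R\,\frac{2\sinh(\beta\mathcal L/4)}{\mathcal L}\,\vartheta(\mathcal L)\,Z .$$
If $K^\flat=\vartheta(\mathcal L)K$, then matrix elements in the eigenbasis of $H$ show that
$$[K^\flat,\Omega]=-iR\,\eta z\eta . \tag{3.2}$$

**Lemma 3.2.** *We have*
$$\|\mathcal Lz\|_{(2)}+\|\mathcal Pz\|_{(2)}\le C/R,\qquad\|(K-K^\flat)\Omega\|_2\le C. \tag{3.3}$$
*For band-limited $X,Y$ and $4\le p\le cR^{1/2}$,*
$$|\mathcal T_z(X,Y)|=|\mathcal T_z(Y,X)|\le C\sqrt p\,\big(\|X\|_{(2)}+e^{-p}\|X\|_{(4)}\big)\,\|Y\|_{(2)} . \tag{3.4}$$

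*Proof.* Since $d\le2$, Lemma 2.3 applies to $\phi=\theta/R$ and to the first derivatives of $\theta$. It gives $\|z\|_{(p)}\le C\sqrt p$ and the bound on $\mathcal Pz$.

The other two bounds in (3.3) follow from (2.4) and Lemma 2.4. For the last one, note that
$$\|(K-K^\flat)\Omega\|_2^2=\big(Z\,\big|\,(1-\vartheta(\mathcal L))^2\mathcal L^{-2}e^{\beta\mathcal L/2}Z\big).$$

For (3.4) use (2.5) with exponents $p,q,2$, where $1/q=1/2-1/p$. By log-convexity,
$$\|X\|_{(q)}\le\|X\|_{(2)}^{1-4/p}\|X\|_{(4)}^{4/p}\le e^4\big(\|X\|_{(2)}+e^{-p}\|X\|_{(4)}\big).\qquad\square$$

**Proposition 3.3.** *Let $A'$ and $A''$ be translates of $A$ by at most $R/2$, and let $|s|,|t|\le T$. Then*
$$R\,\mathcal T_z(A'_s,A''_t)=i(t-s)\,\big(A'_s\,\big|\,\mathcal P_eA''_t\big)+O(M^2). \tag{3.5}$$

*Proof.* Put $B=(A'_s)^*$. We claim that
$$\operatorname{Tr}\Omega B\Omega[K^\flat,A''_t]=-t\operatorname{Tr}\Omega B\Omega[P_e,A''_t]+O(M^2). \tag{3.6}$$

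Let $E=A_t''-\bar A''_t$. By (2.11),
$$\|\eta E\eta\|_2^2\le\|E\|\,\|E\|_{(1)}\le R^{1-m}.$$
The operator $K^\flat$ is band-limited, and $\|K\|_{(4)}\le\langle K^4\rangle^{1/4}\le CR^3$. Moving $\eta$ through $K^\flat$, we obtain
$$|\operatorname{Tr}\Omega B\Omega[K^\flat,E]|\le CR^3\|B\|\,\|\eta E\eta\|_2 .$$
Also $|\operatorname{Tr}\Omega B\Omega[P_e,E]|\le\|[P_e,B]\|\,\|E\|_{(1)}$. For large $m$ we may therefore replace $A''_t$ by $\bar A''_t$ on both sides of (3.6).

Replacing $K^\flat$ by $K$ then costs at most $2\|B\|\,\|A\|\,\|(K-K^\flat)\Omega\|_2=O(M^2)$. Now (3.6) follows from (2.12). The same identity holds with the roles of $(A'_s)^*$ and $A''_t$ exchanged.

Finally, expand the identity $\operatorname{Tr}[K^\flat,\Omega B\Omega A_t'']=0$ by the Leibniz rule. By (3.2), the two terms in which $K^\flat$ meets $\Omega$ add up to $-iR\,\mathcal T_z(A'_s,A''_t)$. By (3.6), the other two add up to $(s-t)(A'_s|\mathcal P_eA''_t)+O(M^2)$. $\square$

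### 3.3. The estimate at one scale

Let
$$r=r(k,\omega)=\omega-\varepsilon(k_0)-\nabla\varepsilon(k_0)\cdot(k-k_0)$$
be the frequency measured from the tangent plane of the shell. Fix a real even Schwartz function $h$ with $h(0)=1$ and $\operatorname{supp}\hat h\subset[-\frac12,\frac12]$. Define
$$X=h(Tr)\Phi,\qquad X_0=\vartheta(Rr)X,\qquad X_1=X-X_0 .$$
These operators are band-limited, and each fixed norm $\|\cdot\|_{(p)}$ of them is bounded. Moreover, $\|rX\|_{(2)}$ and $\|rX_1\|_{(2)}$ are at most $C/T$. Put
$$I(k_0)=\int|\hat f(k)|^2\,k_e\,\partial_\omega\big(r\,h(Tr)^2\chi^2\big)\,e^{-\beta\omega/2}\,dS_L .$$

**Lemma 3.4.** *As $R\to\infty$, uniformly in $L\ge100R$,*
$$\int_Q|I|\,dk_0\le C\int_Q\Big(R\|rX_0\|_{(2)}+\|X_1\|_{(2)}^{1/3}+R\sqrt{\log\log R}\;\|X_1\|_{(2)}\|rX_1\|_{(2)}\Big)dk_0+o(1).$$

*Proof.* The functions $F_1=h(Tr)\chi$ and $F_2=r\,h(Tr)\chi$ are Fourier transforms of measures of total variation at most $C$ and $C/T$, respectively. Outside the set $\{|t|\le T,\ |x|\le R/2\}$, these measures have mass and first moments smaller than any power of $R^{-1}$. On that complement both sides of (3.5) are trivially bounded by $R^C(1+|s|+|t|)$.

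Integrating (3.5) against the two measures gives
$$R\,\mathcal T_z(F_1A,F_2A)=\big(A\,\big|\,k_e\,\partial_\omega(F_1F_2)\,A\big)+O(M^2/T).$$

We now replace $A$ by $n(f)$, using Lemma 3.1 with $\tilde\chi=1$ on $\operatorname{supp}\chi$. The function $\partial_\omega(F_1F_2)$ is bounded, so the right side changes by $O(\delta)$. For the left side we use (3.4) with $p=\log R$ and the bound $\|A\|_{(4)}\le2M$. It changes by $O\big((\log R)^{3/2}\delta\big)$. By (2.3) and Lemma 3.1,
$$\int_Q\big|R\,\mathcal T_z(X,rX)-I\big|\,dk_0=o(1). \tag{3.7}$$

It remains to bound $\mathcal T_z(X,rX)$. Let $z'=(\mathcal L-\nabla\varepsilon(k_0)\cdot\mathcal P)z$. Invariance of the trace gives
$$\mathcal T_z(rX_0,X_1)-\mathcal T_z(X_0,rX_1)=\mathcal T_{z'}(X_0,X_1).$$
Hence
$$\mathcal T_z(X,rX)=\mathcal T_z(X,rX_0)+\mathcal T_z(rX_0,X_1)-\mathcal T_{z'}(X_0,X_1)+\mathcal T_z(X_1,rX_1).$$

By (3.4) with $p=4$, the first two terms are at most $C\|rX_0\|_{(2)}$.

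By (2.5), (3.3) and log-convexity between $p=2$ and $p=8$, the third term is at most
$$CR^{-1}\|X_0\|_{(4)}\|X_1\|_{(4)}\le CR^{-1}\|X_1\|_{(2)}^{1/3}.$$

For the last term we take $p=2\log\log R$ in (3.4). The part containing $e^{-p}$ is at most $C\sqrt p\,(\log R)^{-2}/T=o(1/R)$. Together with (3.7) this proves the lemma. $\square$

### 3.4. Summation over scales

*Proof of Theorem 1.1.* Take $R=R_j=2^j$, with the corresponding $T=T_j$, and let $L\to\infty$ along the sequence that defines $S$. By (2.3), the quantities
$$\int_QI\,dk_0,\quad\int_QR^2\|rX_0\|_{(2)}^2dk_0,\quad\int_Q\|X_1\|_{(2)}^2dk_0,\quad\int_QT^2\|rX_1\|_{(2)}^2dk_0$$
are integrals of continuous, compactly supported functions against $S_L$. Denote their limits by $I_j$, $d_j$, $a_j$, $b_j$. Since $R/T\le Cj$, Lemma 3.4 and Hölder's inequality give
$$|I_j|\le C\Big(d_j^{1/2}+a_j^{1/6}+j\sqrt{\log j}\,\sqrt{a_jb_j}\Big)+o(1). \tag{3.8}$$

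In these integrals we substitute $k_0=k-u/R$. Then $|\hat f(k)|^2dk_0=|\hat\varphi(u)|^2du$. With $\Delta=\omega-\varepsilon(k)$, Taylor's formula gives
$$|r-\Delta|\le C|u|^2/R^2 .$$

Fix $(k,\omega,u)$ and let $j\to\infty$. On the shell $\Delta=0$, both $Rr$ and $Tr$ tend to $0$. Off the shell, both tend to infinity in absolute value. Dominated convergence and (3.1) yield
$$I_j\to\gamma,\qquad d_j\to0,\qquad a_j\to0 .$$
Hence (3.8) implies, for all large $j$,
$$\frac{c}{j\log j}\le\frac{a_j}{\log j}+b_j . \tag{3.9}$$

We show that the right side of (3.9) is summable. The region $|u|>R^{1/4}$ contributes $O(R^{-1})$ to $a_j$ and $b_j$. In the remaining region, $|r-\Delta|\le1/(2R)$. The factor $1-\vartheta(Rr)$ in $X_1$ forces $|r|\ge1/R$. So $|\Delta|\ge1/(2R)$, and $|r|$ is comparable to $|\Delta|$. Therefore
$$a_j\le C\int_{|\Delta|\ge2^{-j-1}}\frac{d\sigma}{(1+T_j|\Delta|)^4}+C2^{-j},\qquad b_j\le C\int\frac{(T_j\Delta)^2\,d\sigma}{(1+T_j|\Delta|)^4}+C2^{-j}.$$

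The sequence $T_j$ grows geometrically. So the integrands in the bound for $b_j$ have a sum over $j$ that is bounded uniformly in $\Delta$, and $\sum_jb_j<\infty$.

For $a_j$, fix $\Delta\ne0$ and let $j_0\ge3$ be the first index with $|\Delta|\ge2^{-j-1}$. For $j\ge j_0$ we have $T_j|\Delta|\ge c\,2^{j-j_0}/j$. This lower bound is below $1$ for at most $C\log j_0$ indices, and afterwards it grows geometrically. Thus
$$\sum_{j\ge j_0}\frac1{(1+T_j|\Delta|)^4\,\log j}\le C$$
uniformly in $\Delta$, and $\sum_ja_j/\log j<\infty$.

Since $\sum_j1/(j\log j)=\infty$, this contradicts (3.9). $\square$
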